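\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cIC}{\mathcal{IC}}
\newcommand{\orb}[1]{\mathbb{O}(#1)}
\newcommand{\Db}[1]{\mathcal{D}^{\mathrm{b}}_G(#1)}
\newcommand{\Dm}[1]{\mathcal{D}^-_G(#1)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\scod}{scod}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}

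\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Proper direct images of staggered sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In practice, the decomposition theorem for perverse sheaves is applied to direct images along proper morphisms. We prove theorems of this kind for staggered sheaves. We determine exactly which proper morphisms preserve purity, and we show that they carry simple staggered sheaves to semisimple ones. For an arbitrary proper equivariant morphism with smooth source, and after rescaling the $s$-structure, we decompose the direct images of the structure sheaf and of fractional powers of the canonical bundle. These results hold in any characteristic. As an application, we identify the simple staggered sheaves on flag varieties for a family of perversities that includes the middle ones, and we prove a positivity theorem in equivariant $K$-theory at all rational slopes.
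\end{abstract}

\maketitle

\section{Introduction}

Let $f: Y \to Z$ be a proper morphism of varieties over a finite field. By a theorem of Deligne~\cite{del}, $Rf_*$ takes pure $\ell$-adic complexes to pure complexes. Together with the structure theory of pure complexes in~\cite{bbd}, this yields the working form of the Decomposition Theorem: over the algebraic closure, the direct image of a pure perverse sheaf is a sum of shifted simple perverse sheaves. This is how intersection cohomology complexes are found, inside direct images from resolutions, and it is the reason that the bases they define have positivity properties.

Now let an affine algebraic group $G$ act on a variety $X$ with finitely many orbits. Achar's \emph{staggered sheaves}~\cite{a} form a finite-length abelian subcategory of the derived category of equivariant coherent sheaves, depending on a perversity and on an \emph{$s$-structure}. Achar and Treumann~\cite{at:bs,at:pd} introduced two notions of purity in this setting, baric and skew, and studied the structure of pure objects. Their theorems concern one variety at a time, and there has been no counterpart of Deligne's theorem to supply pure objects from geometry. Achar and Sage~\cite{as} showed that simple staggered sheaves give a basis for the equivariant $K$-theory of a flag variety, but as far as we know, the members of this basis have not been identified.

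In this paper, we develop the relative theory. We work with $s$-structures given by contracting cocharacters; in characteristic $0$, when stabilizers are connected, these are exactly the recessed split $s$-structures of~\cite{at:pd}. There are three main results. The first (Theorem~\ref{thm:purity}) says that a proper morphism preserves baric purity and degree if and only if it is \emph{strict}, that is, compatible with the cocharacters. The second (Theorem~\ref{thm:strict}) says that a strict proper morphism also preserves skew purity, and that it takes every simple staggered sheaf to a semisimple one. Both varieties may be singular, and the perversity on the target is arbitrary. No shifts occur: all strict morphisms behave as small maps do in topology.

The third result (Theorem~\ref{thm:general}) is about arbitrary proper equivariant morphisms $f: Y \to X$ with $Y$ smooth. Here $Y$ may have infinitely many orbits and needs no $s$-structure. After the cocharacters on $X$ are multiplied by an explicit integer, $Rf_*\cO_Y$ is a sum of shifted simple staggered sheaves, each with support $f(Y)$. The same is true of a family of line bundles interpolating between $\cO_Y$ and $\omega_Y$, each with its own perversity. For the middle perversity, the role of the constant sheaf is played by a square root of $\omega_Y$.

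We then apply the third result to Bott--Samelson resolutions. For a family of perversities on a flag variety, including the middle ones, the simple staggered sheaves turn out to be shifts of Cohen--Macaulay sheaves of rank one, obtained by rounding fractional divisors on Schubert varieties (Theorem~\ref{thm:flag}). Rounding down gives one basis of equivariant $K$-theory for each rational weight, and we prove that the structure constants relating these bases alternate in sign (Theorem~\ref{thm:positive}). The case of the zero weight is the theorem of Brion~\cite{bri} and Anderson--Griffeth--Miller~\cite{agm} on Schubert classes, and our proof adapts their method.

Several other ideas are borrowed. The weight estimate in Lemma~\ref{lem:estimate} follows Teleman~\cite{tel}, and its numerical form goes back to Atiyah--Hirzebruch~\cite{ah}. Our ``clean'' complexes are a variant of the windows of~\cite{hl,bfk}. In characteristic $0$, a splitting of $Rf_*\cO_Y$ follows by duality from Koll\'ar's Hodge-theoretic results~\cite{kol}. The independence of $Rf_*\cO_Y$ of the choice of a resolution $f$ is known in any characteristic~\cite{cr}. Rounded fractional divisors on Bott--Samelson varieties were used by Koncki--Weber~\cite{kw} to construct $K$-theoretic stable envelopes. From the theory of staggered sheaves we use only the foundations recalled in Section~\ref{sect:prelim}; the main theorems of~\cite{at:pd} are not needed.

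The paper is organized as follows. Section~\ref{sect:prelim} sets up notation and reduces the basic definitions to statements about graded modules. Strict morphisms are treated in Sections~\ref{sect:strict} and~\ref{sect:decomp1}. In Section~\ref{sect:clean} we show that complexes satisfying certain weight bounds are semisimple, and in Section~\ref{sect:decomp2} we verify these bounds for direct images. Sections~\ref{sect:flag} and~\ref{sect:positive} contain the applications to flag varieties, and Section~\ref{sect:example} works out a small case.

\section{Preliminaries and Notation}
\label{sect:prelim}

Let $\Bbbk$ be an algebraically closed field, and let $G$ be a smooth connected affine algebraic group over $\Bbbk$. A \emph{$G$-variety} is a reduced $G$-scheme of finite type with an ample equivariant line bundle. Morphisms and sheaves are equivariant unless we say otherwise. We write $\Db X$ and $\Dm X$ for the bounded and bounded-above derived categories of equivariant coherent sheaves, and $h^k$ for cohomology sheaves. The duality functor $\D$ is defined by the $!$-pullback of $\Bbbk$, so it commutes with proper direct images. Accordingly, for an orbit $C$ we put $\cod C = -\dim C$.

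Throughout, $X$ is a $G$-variety whose set of orbits $\orb X$ is finite.

\subsection{Contracting $s$-structures}

Let $x$ be a closed point of an orbit $C$. A cocharacter $\lambda: \Gm \to G_x$ is \emph{contracting} if the following conditions hold:
\begin{enumerate}
\item The stabilizer $G_x$ is smooth and equals $L_x \ltimes U_x$, where the centralizer $L_x$ of $\lambda$ is linearly reductive, $U_x$ is connected unipotent, and the weights of $\lambda$ on $\Lie U_x$ are negative.
\item The weights of $\lambda$ on the fiber at $x$ of the conormal sheaf of $C$ are negative.
\end{enumerate}
A \emph{contracting $s$-structure} on $X$ is a choice, for each orbit, of a $G$-conjugacy class of such pairs $(x,\lambda)$. We then call $\lambda$ \emph{admissible at $x$}. The admissible cocharacters at $x$ form one $U_x$-conjugacy class. The \emph{steps} of a vector bundle on $C$ are the weights of $\lambda$ on its fiber at $x$. We write $\alt C$ for the step of $\omega_C$, and we put $\scod C = \alt C + \cod C$.

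By~\cite[Theorem~1.1]{as}, these data define a recessed $s$-structure; for the converse statement made in the introduction, see~\cite[Section~7]{at:pd}. We assume from now on that $X$ carries a contracting $s$-structure. Its locally closed $G$-stable subvarieties inherit one. To \emph{rescale by $N$} is to replace every $\lambda$ by $\lambda^N$, which multiplies all steps by $N$. Examples include toric varieties and partial flag varieties with the action of a Borel subgroup. In characteristic $0$, they also include representation spaces of Dynkin quivers and nilpotent cones with dilations.

\begin{lem}\label{lem:ext}
Let $\cV$ and $\cV'$ be vector bundles on an orbit, each with a single step, $v$ and $v'$ respectively. Then $\Ext^k(\cV,\cV') = 0$ unless $v' \le v-k$.
\end{lem}
\begin{proof}
This group is $H^k(U_x, \cV_x^* \otimes \cV'_x)^{L_x}$. The augmentation ideal of $\Bbbk[U_x]$ has positive weights, so the normalized $k$-cochains have weights $\ge v'-v+k$. An $L_x$-invariant class has weight $0$.
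\end{proof}

\subsection{Slices}

Let $\lambda$ be admissible at $x \in C$. On a $\lambda$-stable affine neighborhood of $x$, choose eigenfunctions $g_1,\ldots,g_n$ that vanish at $x$ and restrict to local coordinates on $C$. Let $S_0$ be their zero scheme.

\begin{lem}\label{lem:slice}
There is a $\lambda$-stable affine open neighborhood $S$ of $x$ in $S_0$ such that the ideal of $x$ in $\Bbbk[S]$ has only negative weights. Along $S$, the sequence $g_1,\ldots,g_n$ has no higher Koszul homology on any equivariant coherent sheaf.
\end{lem}
\begin{proof}
Let $\mathfrak m \subset \Bbbk[S_0]$ be the ideal of $x$, and let $J$ be the ideal generated by the elements of $\mathfrak m$ of weight $\ge 0$. The space $\mathfrak m/\mathfrak m^2$ is a quotient of the conormal fiber, so it has negative weights. Hence $J \subset \bigcap \mathfrak m^j$, and $J$ vanishes near $x$. Let $S$ be the subscheme defined by $J$. Every point of $S$ flows to $x$ under $\lambda$, so a closed $\lambda$-stable set that misses $x$ also misses $S$. Applying this to the support of $J$, we see that $S$ is open in $S_0$.

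Let $a: G \times X \to X$ be the action. The map $(g \circ a, \mathrm{pr}_X)$ to $\mathbb A^n \times X$ is smooth at $(1,x)$, so $g \circ a$ is a regular sequence there on $\cO_G \boxtimes \cF \cong a^*\cF$. Since $a$ is flat, the higher Koszul homology of $g$ on $\cF$ vanishes at $x$, and therefore along $S$.
\end{proof}

Thus $\cF \mapsto \cF_S = \Gamma(S,\cF|_S)$ is an exact functor to finitely generated graded $\Bbbk[S]$-modules, and it computes derived restriction. Let $\tp_C \cF$ be the largest weight of $\cF_S$, or $-\infty$ if $\cF_S = 0$. By Nakayama's lemma, this is the largest step of the restriction of $\cF$ to $C$. Upper bounds on $\tp_C$ pass to subquotients and extensions. For a complex, put $\tp_C\cF = \sup_k \tp_C h^k(\cF)$.

\begin{lem}\label{lem:fiber}
Let $\cF \in \Dm X$, $m \in \Z$, and $\epsilon \in \{0,1\}$. We have $\tp_C h^k(\cF) \le m - \epsilon k$ for all $k$ if and only if the weights of $H^k(\cF \otimes^L \Bbbk(x))$ are $\le m-\epsilon k$ for all $k$.
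\end{lem}
\begin{proof}
The weights of $\mathrm{Tor}_j^{\Bbbk[S]}(h^k(\cF)_S,\Bbbk)$ are at most $\tp_C h^k(\cF)$, and this group contributes to degree $k-j$ of the derived fiber. This proves one implication. For the other, represent $\cF_S$ by a minimal complex of graded free modules. Its term of degree $k$ is $\Bbbk[S] \otimes H^k(\cF \otimes^L \Bbbk(x))$.
\end{proof}

\begin{lem}\label{lem:orth}
Let $V \subset X$ be open and $G$-stable, and let $\cF,\cG \in \Db X$. If $\tp_C\cF + \tp_C\D\cG < \alt C$ for every orbit $C$ outside $V$, then restriction gives an isomorphism $\Hom(\cF,\cG) \cong \Hom(\cF|_V,\cG|_V)$.
\end{lem}
\begin{proof}
Removing orbits one at a time, we may assume that the complement of $V$ is a single closed orbit $C$, with ideal $\cI$. The local cohomology along $C$ of $R\mathcal{H}om(\cF,\cG)$ is the direct limit of the complexes $\D\cH_n$, where $\cH_n = \cF \otimes^L \D\cG \otimes^L \cO/\cI^n$. By Lemma~\ref{lem:fiber}, each cohomology sheaf of the bounded-above complex $\cH_n$ is filtered by bundles $\cV$ on $C$ with steps $< \alt C$. Now $\D\cV$ is a shift of $\cV^* \otimes \omega_C$. This bundle has positive steps, so it has no equivariant cohomology, by Lemma~\ref{lem:ext}. Hence all $\Ext$-groups with support in $C$ vanish.
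\end{proof}

\subsection{Purity and staggered sheaves}

We recall what we need from~\cite[Sections~6 and~8]{at:bs}, following the conventions of~\cite[Section~2]{at:pd}. For $t: \orb X \to \Z$, let $\Dm X_{\le t}$ be the category of complexes with $\tp_C\cF \le t(C)$ for all $C$, and let $\Db X_{>t}$ be its right orthogonal in $\Db X$. Then
\begin{equation}\label{eqn:baric-dual}
\D(\Db X_{>t}) = \Db X_{\le \alt - t - 1}.
\end{equation}
Every $\cF \in \Db X$ lies in a triangle $\beta_{\le t}\cF \to \cF \to \beta_{>t}\cF \to$ whose outer terms belong to $\Db X_{\le t}$ and $\Db X_{>t}$, and $\beta_{>t}$ is left exact for the standard $t$-structure.

An object $\cF$ is \emph{pure of baric degree $w$} if
\[
\tp_C\cF \le \tfrac12(\alt C + w) \quad\text{and}\quad \tp_C\D\cF \le \tfrac12(\alt C - w)
\]
for all $C$. If $t_w = \lfloor \frac12(\alt + w)\rfloor$, then $\Db X_{>t_w}$ is generated under extensions by the pure objects of degree $>w$.

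A \emph{perversity} is a function $r: \orb X \to \Z$, and its dual is $\bar r = \scod - r$. We call $\lfloor \frac12\scod\rfloor$ and $\lceil \frac12\scod\rceil$ the lower and upper \emph{middle perversities}. Let ${}^r\Dm X^{\le 0}$ be defined by the conditions $\tp_C h^k(\cF) \le r(C)-k$, and let ${}^r\Db X^{\ge 0}$ be the right orthogonal of ${}^r\Dm X^{\le 0}[1]$. This gives the \emph{staggered $t$-structure} on $\Db X$, and $\D$ exchanges ${}^r\Db X^{\le 0}$ with ${}^{\bar r}\Db X^{\ge 0}$. The heart ${}^r\cM(X)$ has finite length.

Each $\cG \in {}^r\cM(C)$ has an \emph{intermediate extension} $\cIC(\overline C,\cG)$. It is the unique $\cF \in \Db{\overline C}$ that extends $\cG$ and satisfies
\begin{equation}\label{eqn:ic}
\tp_{C'} h^k(\cF) < r(C') - k \quad\text{and}\quad \tp_{C'} h^k(\D\cF) < \bar r(C') - k
\end{equation}
for all $k$ and all orbits $C' \subset \overline C \smallsetminus C$. The simple objects of ${}^r\cM(X)$ are the $\cIC(\overline C,\cV[v-r(C)])$, with $\cV$ an irreducible bundle of step $v$.

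Finally, $\cF$ is \emph{skew-pure of skew degree $w$} with respect to $r$ if, for all $C$ and $k$,
\[
\tp_C h^k(\cF) \le r(C) - \cod C + w + k, \qquad
\tp_C h^k(\D\cF) \le \bar r(C) - \cod C - w + k.
\]

\section{Purity of Direct Images}
\label{sect:strict}

In this section and the next, $f: Y \to X$ is a proper morphism of $G$-varieties, both of which have finitely many orbits and a contracting $s$-structure.

\begin{defn}
The morphism $f$ is \emph{strict} if every cocharacter that is admissible at a point $y \in Y$ is also admissible at $f(y)$.
\end{defn}

\begin{lem}\label{lem:defect}
Suppose $f$ is strict. If $D \subset Y$ is an orbit and $C = f(D)$, then
\[
\alt D - \alt C \ge \dim D - \dim C \ge 0.
\]
In particular, $\scod D \ge \scod C$.
\end{lem}
\begin{proof}
Let $\lambda$ be admissible at $y \in D$, let $x = f(y)$, and let $\Phi$ be the complete variety of $\lambda$-fixed points in $f^{-1}(x)$.

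We claim that $\lambda$ is admissible at every $y' \in \Phi$. Let $\lambda'$ be admissible at $y'$. By strictness, it is $U_x$-conjugate to $\lambda$. The images of $\lambda$ and $\lambda'$ are then maximal tori of the reduced group $K = G_{y'} \cap \lambda(\Gm)U_x$, so they are conjugate in $K$. Conjugation by $K$ is trivial modulo $U_x$, so the cocharacters themselves are conjugate in $K$. This proves the claim.

It follows that near any $y' \in \Phi$, the ideal of the orbit of $y'$ is generated by eigenfunctions of nonzero weight, and these vanish on $\Phi$. Every orbit therefore meets $\Phi$ in an open set. So $\Phi \cap D$ is closed in $\Phi$, and hence complete. If $hy \in \Phi \cap D$, with $h \in G_x$, then $\lambda$ and $h\lambda h^{-1}$ are both admissible at $hy$. After multiplying $h$ by an element of $G_{hy}$, we may assume that $h \in L_x$. Thus $\Phi \cap D \cong L_x/L_y$. This variety is affine by Matsushima's criterion, so it is finite, and $\Lie L_x = \Lie L_y$.

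The kernel $\Lie G_x/\Lie G_y$ of $T_yD \to T_xC$ therefore has only negative weights. There are $\dim D - \dim C$ of them, and their sum is $\alt C - \alt D$.
\end{proof}

\begin{prop}\label{prop:baric}
Suppose $f$ is strict. Let $t: \orb X \to \Z$ and $t': \orb Y \to \Z$ satisfy $t'(D) - t(f(D)) \le \alt D - \alt f(D)$ for all $D$. Then $Rf_*$ takes $\Db Y_{\le t'}$ to $\Db X_{\le t}$.
\end{prop}
\begin{proof}
Let $u = \alt - t - 1$ and $u' = \alt - t' - 1$, so that $u' \ge u \circ f$. The derived fiber of $Lf^*\cF$ at $y$ is that of $\cF$ at $f(y)$, and the two gradings agree by strictness. By Lemma~\ref{lem:fiber}, $Lf^*$ takes $\Dm X_{\le u}$ to $\Dm Y_{\le u'}$. By adjunction, $Rf_*$ takes $\Db Y_{>u'}$ to $\Db X_{>u}$. Now apply~\eqref{eqn:baric-dual}.
\end{proof}

The following theorem is the counterpart of~\cite[Proposition~6.2.6]{del}.

\begin{thm}[Purity of Direct Images]\label{thm:purity}
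The following conditions are equivalent:
\begin{enumerate}
\item The morphism $f$ is strict.
\item For every $w$, $Rf_*$ takes pure objects of baric degree $w$ to pure objects of baric degree $w$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume~(1), and let $\cF$ be pure of degree $w$. By Lemma~\ref{lem:defect}, the functions $t_{\pm w}$ on $X$ and on $Y$ satisfy the hypothesis of Proposition~\ref{prop:baric}. Applying it to $\cF$ and to $\D\cF$ gives~(2).

Assume~(2). Then $Rf_*$ takes $\Db Y_{>t_w}$ to $\Db X_{>t_w}$. If $\cF$ is a sheaf in $\Db X_{\le t_w}$ and $\cG = \beta_{>t_w}f^*\cF$, then $\cG$ has no cohomology in negative degrees, so
\[
\Hom(f^*\cF,\cG) \cong \Hom(Lf^*\cF,\cG) \cong \Hom(\cF,Rf_*\cG) = 0.
\]
Hence $\cG = 0$, and $f^*\cF \in \Db Y_{\le t_w}$.

Let $C = f(D)$, and let $\cV$ be an irreducible bundle of step $v$ on $C$. For $n \in \Z$, extend $\cV^{\otimes n}$ to a sheaf on $\overline C$, where negative powers mean powers of the dual. After multiplying by a high power of the ideal of $\overline C \smallsetminus C$, we may assume that the extension lies in $\Db X_{\le t_w}$ for $w = 2nv - \alt C$. By the preceding paragraph, the steps of $(f^*\cV)^{\otimes n}$ on $D$ are at most $nv + \frac12(\alt D - \alt C)$. Letting $n \to \pm\infty$, we find that $v$ is the only step of $f^*\cV$ on $D$.

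Now let $\lambda'$ be admissible at $y \in D$, and let $\lambda$ be admissible at $x = f(y)$. We have shown that $\lambda$ and $\lambda'$ act in the same way on every irreducible representation of $G_x$. Since $G_x/U_x$ is linearly reductive, they agree modulo $U_x$. They are therefore $U_x$-conjugate, and $\lambda'$ is admissible at $x$.
\end{proof}

\section{The Decomposition Theorem for Strict Morphisms}
\label{sect:decomp1}

\begin{lem}\label{lem:semisimple}
For a single orbit $C$, the category ${}^r\cM(C)$ is semisimple.
\end{lem}
\begin{proof}
Let $\cV$ and $\cV'$ be irreducible bundles of steps $v$ and $v'$. Extensions between the corresponding simple objects are classified by $\Ext^k(\cV,\cV')$, where $k = 1+v'-v$. By Lemma~\ref{lem:ext}, this vanishes unless $0 \le k \le 1-k$, that is, unless $k = 0$. But in that case $v' \ne v$, so it vanishes as well.
\end{proof}

Let us say that perversities $r$ on $X$ and $r'$ on $Y$ are \emph{adapted to $f$} if
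\[
r' \ge r \circ f \qquad\text{and}\qquad \bar r' \ge \bar r \circ f.
\]
When $f$ is strict, Lemma~\ref{lem:defect} provides many such pairs. One may take any $r$ and put $r' = r \circ f$. One may also take the lower middle perversity on both varieties, or the upper one on both.

\begin{thm}[Decomposition for Strict Morphisms]\label{thm:strict}
Suppose that $f$ is strict and that $r$ and $r'$ are adapted to $f$.
\begin{enumerate}
\item The functor $Rf_*$ is exact for the staggered $t$-structures.
\item It takes skew-pure objects of skew degree $w$ to skew-pure objects of skew degree $w$.
\item If $\cF \in {}^{r'}\cM(Y)$ is simple with support $\overline D$, then $Rf_*\cF$ is a direct sum, possibly empty, of simple objects of ${}^r\cM(X)$ with support $f(\overline D)$.
\end{enumerate}
\end{thm}
\begin{proof}
(1)~By Lemma~\ref{lem:fiber} and the inequality $r' \ge r \circ f$, the functor $Lf^*$ takes ${}^r\Dm X^{\le 0}$ to ${}^{r'}\Dm Y^{\le 0}$. By adjunction, $Rf_*$ is left $t$-exact. The same argument applies to $\bar r$ and $\bar r'$, so by duality $Rf_*$ is right $t$-exact.

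(2)~Let $\cF$ be skew-pure of skew degree $w$. The inequality $\bar r' \ge \bar r \circ f$ says precisely that $t' = r' - \cod + w + k$ and $t = r - \cod + w + k$ satisfy the hypothesis of Proposition~\ref{prop:baric}. So $\tp_C R^if_*h^k(\cF) \le r(C) - \cod C + w + k$ for all $i$. This sheaf contributes to $Rf_*\cF$ in degree $k+i \ge k$, which proves the first inequality in the definition of skew purity. The second follows by applying the same reasoning to $\D\cF$.

(3)~Let $C = f(D)$. We may assume that $Y = \overline D$ and $X = \overline C$. For a perversity $q$ on either variety, let ${}^\sharp q$ be obtained by adding $1$ on all orbits except the open one. Since $f^{-1}(X \smallsetminus C) \subset Y \smallsetminus D$, we have ${}^\sharp r' \ge {}^\sharp r \circ f$ and ${}^\sharp\bar r' \ge {}^\sharp\bar r \circ f$. For an object of the heart, the conditions~\eqref{eqn:ic} say that it lies in degrees $\ge 0$ for ${}^\sharp r$ and that its dual lies in degrees $\ge 0$ for ${}^\sharp\bar r$. The left exactness argument in~(1) shows that these conditions pass from $\cF$ to $Rf_*\cF$. Therefore $Rf_*\cF \cong \cIC(\overline C, Rf_*\cF|_C)$, and we conclude by Lemma~\ref{lem:semisimple}.
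\end{proof}

\section{Clean Complexes}
\label{sect:clean}

By Theorem~\ref{thm:purity}, a general morphism cannot respect all pure objects. We now isolate a smaller class of complexes, which will turn out to contain the direct images of many line bundles along arbitrary proper morphisms. In this section, $X$ is the closure of an orbit $C_0$, and $m: \orb X \to \Q$ is a function.

\begin{defn}
An object $\cF \in \Db X$ is \emph{$m$-clean} if
\[
\tp_C\cF \le m(C) \qquad\text{and}\qquad \tp_C\D\cF \le \alt C - m(C)
\]
for all orbits $C$, and the second inequality is strict for $C \ne C_0$. It is \emph{strongly $m$-clean} if both inequalities are strict for $C \ne C_0$.
\end{defn}

These conditions pass to shifts and direct summands. By Lemma~\ref{lem:orth}, restriction to $C_0$ is fully faithful on $m$-clean objects. In particular, a bundle $\cV$ on $C_0$ has at most one $m$-clean extension. When it exists, we denote it by $\nabla(\cV)$.

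\begin{prop}\label{prop:split}
Every $m$-clean object $\cF$ is a direct sum of objects $\nabla(\cV)[-k]$, where $k \in \Z$ and $\cV$ runs through the composition factors of $h^k(\cF)|_{C_0}$. Each $\cV$ has step $m(C_0)$.
\end{prop}
\begin{proof}
The two inequalities at $C_0$ show that $m(C_0)$ is the only step of each bundle $h^k(\cF)|_{C_0}$. By Lemma~\ref{lem:ext}, there are no $\Ext$-groups of positive degree between such bundles. So $\cF|_{C_0}$ is a direct sum of shifted irreducible bundles. The corresponding idempotents lift to $\cF$ by full faithfulness, and idempotents split in $\Db X$.
\end{proof}

\begin{lem}\label{lem:amplitude}
Along an orbit $C \ne C_0$, we have $h^k(\nabla(\cV)) = 0$ for $k \ge \dim C_0 - \dim C$, and $h^k(\D\nabla(\cV)) = 0$ for $k \ge -\dim C$.
\end{lem}
\begin{proof}
Let $\cG$ be either $\nabla(\cV)$ or $(\D\nabla(\cV))[-\dim C_0]$, so that $\cG|_{C_0}$ is concentrated in degree $0$. Let $h^j(\cG)$ be the lowest nonzero cohomology sheaf, and let $\cH$ be its largest subsheaf supported outside $C_0$. For $C \ne C_0$, we have $\tp_C\cH + \tp_C\D\cG < \alt C$. By Lemma~\ref{lem:orth}, the natural map $\cH[-j] \to \cG$ is zero, so $\cH = 0$. Thus $j = 0$, and $h^0(\cG)$ is torsion-free.

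It follows that at the generic point $\eta$ of $C$, we have $H^i_\eta(\cG) = 0$ for $i \le 0$. By local duality, $h^k(\D\cG)_\eta = 0$ for $k \ge -\dim C$. The two choices of $\cG$ give the two assertions.
\end{proof}

\begin{prop}\label{prop:clean-ic}
Let $e$ be a common denominator for the values of $m$, and rescale by a positive multiple $N$ of $e$ with $N \ge e\dim X$. Let $r = Nm + p$, where $p: \orb X \to \Z$. Assume one of the following:
\begin{enumerate}
\item $p = \cod$.
\item $\nabla(\cV)$ is strongly $m$-clean, and $0 \le p(C)-p(C_0) \le \dim C_0 - \dim C$ for all $C$.
\end{enumerate}
Then $\nabla(\cV)[-p(C_0)] \cong \cIC(X,\cV[-p(C_0)])$ in ${}^r\cM(X)$.
\end{prop}
\begin{proof}
Let $\cF = \nabla(\cV)[-p(C_0)]$, and measure all steps after rescaling. Since $\cV$ has step $Nm(C_0)$, we have $\cF|_{C_0} \in {}^r\cM(C_0)$. Let $C \ne C_0$, and put $c = \dim C_0 - \dim C$. Each strict inequality in the definition of cleanness now holds with a margin of at least $N/e \ge c$. Together with Lemma~\ref{lem:amplitude}, this gives
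\begin{align*}
k + \tp_C h^k(\cF) &\le Nm(C) + p(C_0) + c - 1, \\
k + \tp_C h^k(\D\cF) &\le \scod C - Nm(C) - p(C_0) - c - 1.
\end{align*}
In case~(2), the first bound improves by $c$. In either case, \eqref{eqn:ic} holds.
\end{proof}

\section{The Decomposition Theorem for Arbitrary Morphisms}
\label{sect:decomp2}

Let $Y$ be a smooth connected $G$-variety, with any number of orbits, and let $f: Y \to X$ be proper. Its image is the closure of an orbit $C_0$, and we replace $X$ by $\overline{C_0}$.

Let $\lambda$ be admissible at $x \in C$, let $S$ be the slice of Lemma~\ref{lem:slice}, and put $Y_S = f^{-1}(S)$. For $y \in f^{-1}(x)$, the tangent space to the orbit of $y$ maps onto $T_xC$. So the functions $g_i \circ f$ have independent differentials at $y$, and
\begin{equation}\label{eqn:transverse}
T_yY = T_yY_S + T_y(Gy), \qquad T_yY/T_yY_S \cong T_xC.
\end{equation}
By properness, every point of $Y_S$ flows to a point of $f^{-1}(x)$ under $\lambda$. Hence $Y_S$ is everywhere smooth of dimension $\dim Y - \dim C$. For a $\lambda$-fixed point $y \in f^{-1}(x)$, let $a_y$ be the sum of the positive weights on $T_yY_S$, and let $-b_y$ be the sum of the negative ones. The weight of $\omega_Y$ at $y$ is then $\alt C - a_y + b_y$.

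\begin{lem}\label{lem:estimate}
Let $\cN$ be a line bundle on $Y$, and let $\mu_y$ be its weight at $y$. Then
\[
\tp_C Rf_*\cN \le \max_y\,(\mu_y - b_y), \qquad
\tp_C \D Rf_*\cN \le \alt C - \min_y\,(\mu_y + a_y).
\]
Moreover, if $C \ne C_0$, then $a_y > 0$ for all $y$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:slice} and the projection formula for the Koszul complex on the $g_i$, we have $(R^kf_*\cN)_S \cong H^k(Y_S,\cN)$. By~\cite{bb}, $Y_S$ has a filtration by closed subsets whose successive differences are the attracting sets $A$ of the components $F$ of the fixed locus, and each $A$ is an affine bundle over $F$. Let $N_A$ be the normal bundle of $A$ in $Y_S$. The cohomology of $\cN$ with supports in $A$ is computed by a spectral sequence from the groups
\[
H^*(A,\ \cN \otimes \det N_A \otimes (\mathrm{Sym}^j N_A^*)^*), \qquad j \ge 0.
\]
At $y \in F$, the weights of $N_A$ are negative with sum $-b_y$, and the functions on the fibers of $A \to F$ have weights $\le 0$. So these groups have weights $\le \mu_y - b_y$. This proves the first inequality. The second is the first one applied to $\cN^* \otimes \omega_Y$.

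Suppose $a_y = 0$. Then the repelling set of the fixed component through $y$ is open in $Y_S$. It lies over $x$, because $x$ is the only point of $S$ with a limit under $\lambda^{-1}$. So $\dim f^{-1}(C) = \dim Y$, and $C = C_0$.
\end{proof}

Let $\sum E_i$ be a $G$-stable simple normal crossings divisor on $Y$, possibly empty. Let $\theta$ be a rational number with $0 \le \theta < 1$, and let $\cL \in \Pic^G(X) \otimes \Q$. We say that a line bundle $\cN$ on $Y$ has \emph{type $(\theta,\cL)$} if, in $\Pic^G(Y) \otimes \Q$,
\[
\cN = \theta\,\omega_Y + f^*\cL + \textstyle\sum c_iE_i \qquad\text{with $\theta - 1 < c_i \le \theta$.}
\]
Let $m(C)$ be the sum of $\theta\alt C$ and the step of $\cL|_C$.

\begin{thm}[Decomposition]\label{thm:general}
Let $\cN$ be a line bundle of type $(\theta,\cL)$.
\begin{enumerate}
\item The complex $Rf_*\cN$ is $m$-clean.
\item Rescale by an integer $N$ as in Proposition~\ref{prop:clean-ic}, and let $r = Nm + \cod$. Then
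\[
Rf_*\cN \cong \bigoplus_k \bigoplus_\cV \cIC(\overline{C_0},\cV[\dim C_0])[-k-\dim C_0],
\]
where $\cV$ runs through the composition factors of $R^kf_*\cN|_{C_0}$. In particular, this holds for $\cN = \cO_Y$ and $r = \cod$, for any positive $N \ge \dim X$.
\item Suppose $\cN^{\otimes 2} \cong \omega_Y$, and rescale by a positive even integer $N \ge 2\dim X$. For either middle perversity, $Rf_*\cN$ is a direct sum of shifts of simple staggered sheaves with support $\overline{C_0}$.
\end{enumerate}
\end{thm}
\begin{proof}
(1)~Let $\alpha_1,\alpha_2,\ldots$ be the weights of $T_yY_S$. By~\eqref{eqn:transverse}, $Y_S$ is transverse at $y$ to the intersection of the $E_i$ containing $y$. So the weights at $y$ of these $\cO(E_i)$ form a submultiset of the $\alpha_j$. The other $\cO(E_i)$ have weight $0$. Therefore
\[
\mu_y - m(C) = \textstyle\sum \gamma_j\alpha_j,
\]
where each $\gamma_j$ is either $-\theta$ or some $c_i - \theta$. In both cases, $-1 < \gamma_j \le 0$. It follows that $\mu_y - b_y \le m(C) \le \mu_y + a_y$, and that the second inequality is strict if $a_y > 0$. Now apply Lemma~\ref{lem:estimate}.

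(2)~This follows from~(1) and Propositions~\ref{prop:split} and~\ref{prop:clean-ic}.

(3)~Here $m = \frac12\alt$, and all $\gamma_j$ equal $-\frac12$. Both inequalities in the proof of~(1) are then strict when $a_y > 0$, so $Rf_*\cN$ is strongly $m$-clean. The middle perversities are $Nm + p$, with $p = \lfloor\frac12\cod\rfloor$ or $\lceil\frac12\cod\rceil$, and the second case of Proposition~\ref{prop:clean-ic} applies.
\end{proof}

\begin{cor}
Retain the notation of Theorem~\ref{thm:general}(2).
\begin{enumerate}
\item If $f$ is birational, then $Rf_*\cN[\dim Y]$ is a simple staggered sheaf. It depends only on $m$ and on $\cN|_{C_0}$.
\item If $Rf_*\cN$ vanishes on $C_0$, then it vanishes.\qed
\end{enumerate}
\end{cor}

\section{Simple Staggered Sheaves on Flag Varieties}
\label{sect:flag}

Let $X = \mathbf G/B$ be the flag variety of a simply connected semisimple group, and let $G = B$. Fix a maximal torus $T \subset B$, with weight lattice $\Lambda$ and Weyl group $W$. The roots of $B$ are positive, and $\rho$ is half their sum. Orbits are indexed by $W$, and we write $X_w$ for the Schubert variety and $\partial X_w$ for its boundary.

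Fix a cocharacter $\lambda$ of $T$ with $\la\lambda,\alpha\ra < 0$ for all positive roots $\alpha$. It is contracting at each point $wB$, so it defines a contracting $s$-structure, with $\alt(w) = \la\lambda,w\rho-\rho\ra$. The $s$-structure of~\cite{as} is of this form. The same $\lambda$ defines an $s$-structure on each $\mathbf G/P$, and the projections are strict. So Theorem~\ref{thm:strict} recovers the simple objects on $\mathbf G/P$ from those on $X$.

For $\nu \in \Lambda$, let $\cL(\nu)$ be the $\mathbf G$-equivariant line bundle with weight $w\nu$ at $wB$. It is ample when $-\nu$ is regular and dominant. There is a unique Cartier divisor $D_w(\nu)$ on $X_w$, supported on $\partial X_w$, such that
\[
\cO(D_w(\nu)) \cong \cL(\nu) \otimes e^{-w\nu}.
\]
By Chevalley's formula, its multiplicity along a divisor $X_{ws_\beta}$, with $\beta > 0$, is $-\la\beta^\vee,\nu\ra$. Extend $D_w$ linearly to $\nu \in \Lambda_\Q$. On the normal variety $X_w$, define reflexive sheaves
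\[
\cS_w(\nu) = \cO(\lfloor D_w(\nu)\rfloor) \qquad\text{and}\qquad
\cS'_w(\nu) = \cO(\lceil D_w(\nu)\rceil - \partial X_w).
\]

Let $\pi: Z_w \to X_w$ be a Bott--Samelson resolution, and put $\tilde D(\nu) = \pi^*D_w(\nu)$. We use the following facts from~\cite[Sections~1.4 and~2.2]{bk}. The preimage of $\partial X_w$ is a simple normal crossings divisor $E = \sum E_i$ whose components generate $\Pic Z_w$, and
\begin{equation}\label{eqn:canonical}
\omega_{Z_w} \cong \cO(\tilde D(\rho) - E) \otimes e^{w\rho-\rho}.
\end{equation}
If $q$ is a power of $\operatorname{char}\Bbbk > 0$ and $F$ is the corresponding Frobenius map, then $\cO \to F_*\cO((q-1)E)$ splits.

Let $A$ be an ample divisor supported on $E$. The divisor $\tilde D(-\rho)$ is nef, and all its coefficients are positive. So for large $n$, the divisor $A^+ = A + n\tilde D(-\rho)$ is ample with positive coefficients, and $A^- = A - n\tilde D(-\rho)$ has negative coefficients.

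We also use the Kawamata--Viehweg theorem~\cite[Theorem~9.1.18]{laz}. On a smooth projective variety in characteristic $0$, let $M$ be a divisor that is numerically the sum of a nef and big $\Q$-divisor and a simple normal crossings divisor with coefficients in $[0,1)$. Then $\omega(M)$ has no higher cohomology.

\begin{lem}\label{lem:bs}
We have
\[
R\pi_*\cO(\lfloor\tilde D(\nu)\rfloor) \cong \cS_w(\nu), \qquad
R\pi_*\cO(\lceil\tilde D(\nu)\rceil - E) \cong \cS'_w(\nu).
\]
These sheaves are Cohen--Macaulay, and $\D\cS_w(\nu) \cong \cS'_w(\rho-\nu) \otimes e^{w\rho-\rho}[\ell(w)]$.
\end{lem}
\begin{proof}
Let $M$ be either of the two divisors on $Z_w$. Then $M = \tilde D(\nu) - \sum f_iE_i$, where all $f_i \in [0,1)$ in the first case, and all $f_i \in (0,1]$ in the second. Put $\Delta = \sum f_iE_i + \epsilon A^\pm$, using $A^+$ in the first case and $A^-$ in the second. For small rational $\epsilon > 0$, the coefficients of $\Delta$ lie in $(0,1)$. Let $M_j = M + j\tilde D(-\rho)$. For all large $j$, the divisor $M_j + \Delta$ is ample.

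We claim that $\cO(M_j)$ then has no higher cohomology. In characteristic $0$, this follows from the Kawamata--Viehweg theorem, since
\[
M_j - K_{Z_w} \equiv (M_j + \Delta + \tilde D(-\rho)) + (E - \Delta).
\]
In positive characteristic, the splitting embeds $H^i(\cO(M_j))$ in $H^i(\cO(\lfloor q(M_j+\Delta)\rfloor))$, and for $i > 0$ and large $q$ this vanishes by Serre's theorem.

Since the claim holds for all large $j$, we have $R^i\pi_*\cO(M) = 0$ for $i > 0$. By~\eqref{eqn:canonical}, duality exchanges the first direct image for $\nu$ with the second for $\rho-\nu$, up to the stated twist and shift. Both are therefore Cohen--Macaulay of rank one, and hence reflexive. They agree with $\cS_w(\nu)$ and $\cS'_w(\nu)$ wherever $\pi$ is an isomorphism, that is, outside codimension $2$, so they agree everywhere.
\end{proof}

Let $m(v) = \la\lambda,v\nu - w\nu\ra$. The line bundle $\cO(\lfloor\tilde D(\nu)\rfloor)$ has type $(0,\cL(\nu) \otimes e^{-w\nu})$, so $\cS_w(\nu)$ is $m$-clean by Theorem~\ref{thm:general}. Applying this also to $\rho-\nu$ and dualizing, we find that both $\cS = \cS_w(\nu)$ and $\cS = \cS'_w(\nu)$ satisfy
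\begin{equation}\label{eqn:bounds}
\tp_v\cS \le m(v) \qquad\text{and}\qquad \tp_v\D\cS \le \alt(v) - m(v).
\end{equation}
For $v \ne w$, the second inequality is strict for $\cS_w(\nu)$, and the first is strict for $\cS'_w(\nu)$. No rescaling is needed in the next theorem.

\begin{thm}\label{thm:flag}
Let $r$ be a perversity, let $\nu \in \Lambda_\Q$, and put $p(v) = r(v) - \la\lambda,v\nu\ra$. Fix $w \in W$.
\begin{enumerate}
\item If $0 < p(v)-p(w) \le \ell(w)-\ell(v)$ for all $v < w$, then the simple objects of ${}^r\cM(X)$ with support $X_w$ are
\[
\cS_w(\nu) \otimes e^\chi[\la\lambda,\chi\ra - r(w)], \qquad \chi \in \Lambda.
\]
\item If $0 \le p(v)-p(w) < \ell(w)-\ell(v)$ for all $v < w$, then the same is true with $\cS'_w(\nu)$ in place of $\cS_w(\nu)$.
\end{enumerate}
\end{thm}
\begin{proof}
The irreducible bundles on the open cell of $X_w$ are the $\cO \otimes e^\chi$, and twisting by $e^\chi[\la\lambda,\chi\ra]$ preserves~\eqref{eqn:ic}. So it suffices to check~\eqref{eqn:ic} for $\cF = \cS[-r(w)]$. This object is concentrated in degree $r(w)$, and by Lemma~\ref{lem:bs} its dual is concentrated in degree $-\ell(w)-r(w)$. Then~\eqref{eqn:bounds} gives
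\begin{align*}
k + \tp_v h^k(\cF) &\le r(v) - (p(v)-p(w)), \\
k + \tp_v h^k(\D\cF) &\le \bar r(v) + (p(v)-p(w)) - (\ell(w)-\ell(v)).
\end{align*}
For $v < w$, the second inequality is strict in case~(1), and the first is strict in case~(2). The hypotheses on $p$ now imply~\eqref{eqn:ic}.
\end{proof}

For instance, if all $\la\lambda,v\nu\ra$ are integers and $r(v) = \la\lambda,v\nu\ra - \ell(v)$, then part~(1) applies to every $w$. Taking $\nu = \rho/2$ gives the following statement, in which $p(v)$ is $-\lceil \ell(v)/2\rceil$ or $-\lfloor \ell(v)/2\rfloor$ up to a constant.

\begin{cor}\label{cor:middle}
Suppose $\lambda$ takes even values on the roots. Up to characters and shifts, the simple staggered sheaves of lower middle perversity are the $\cS_w(\rho/2)$ with $\ell(w)$ odd and the $\cS'_w(\rho/2)$ with $\ell(w)$ even. For the upper middle perversity, the parities are reversed.\qed
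\end{cor}

The hypothesis holds for the $s$-structure of~\cite{as} when short roots are given squared length $2$. That paper uses $\cO_X$ as the dualizing complex; with that convention, the theorem applies to the middle perversities with $\nu = -\rho/2$.

\section{The Positivity Theorem}
\label{sect:positive}

For each $\nu \in \Lambda_\Q$, the classes $s_w(\nu) = [\cS_w(\nu)]$ form a basis of $K_T(X)$ over the representation ring of $T$. The basis for $\nu = 0$ is the Schubert basis. By Lemma~\ref{lem:bs} and localization on $Z_w$, these classes are independent of the characteristic, so in this section we may assume that $\operatorname{char}\Bbbk = 0$.

Let $B^-$ be the opposite Borel subgroup, with unipotent radical $U^-$. Let $X^w$ be the closure of $B^-wB/B$, and let $Z^w \to X^w$ be a Bott--Samelson resolution, with boundary $E^w$. The previous section applies to $B^-$ and $\lambda^{-1}$. Let $\xi^w(\nu)$ be the class of the sheaf on $X^w$ of the form $\cS'$ attached to the weight $-\nu$.

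\begin{lem}\label{lem:dual}
We have $\chi(X,\, s_u(\nu)\,\xi^w(\nu)) = \delta_{uw}$.
\end{lem}
\begin{proof}
If $u = w$, the supports meet transversally in one point, where both sheaves have trivial fiber. Suppose $u \ne w$, and restrict to $\Gm$ via $\lambda$, with coordinate $z$. Let $a_v$ and $-b_v$ be the sums of the positive and negative weights of $T_{vB}X$, so that $\alt(v) = b_v$. By~\eqref{eqn:bounds} and Lemma~\ref{lem:fiber}, the weights of the derived fibers of the two sheaves at $vB$ lie in
\[
\la\lambda,v\nu-u\nu\ra + [-a_v,0] \qquad\text{and}\qquad \la\lambda,w\nu-v\nu\ra + [0,b_v].
\]
The left endpoint is excluded from the first interval if $v \ne u$, and from the second if $v \ne w$. In the localization formula, the denominator at $vB$ has lowest and highest exponents $-a_v$ and $b_v$. Hence $z^{\la\lambda,u\nu-w\nu\ra}\chi$ is a Laurent polynomial that is bounded as $z \to \infty$ and tends to $0$ as $z \to 0$. So it vanishes. Since $\lambda$ may be any cocharacter in an open cone, $\chi = 0$.
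\end{proof}

Let $\nu = \nu_1+\nu_2$, and define structure constants by
\[
s_u(\nu_1)\,s_v(\nu_2) = \sum_w c_{uv}^w\, s_w(\nu).
\]
Let $\alpha_1,\ldots,\alpha_n$ be the simple roots. Given $u$, $v$, and $w$, write $w\nu - u\nu_1 - v\nu_2 = \sum \mu_i\alpha_i$, and put
\[
\kappa = \textstyle\sum \lceil\mu_i\rceil\alpha_i, \qquad d = \ell(u)+\ell(v)-\ell(w)-\dim X.
\]

\begin{thm}[Positivity]\label{thm:positive}
For all $\nu_1,\nu_2 \in \Lambda_\Q$ and all $u,v,w \in W$, we have
\[
(-1)^d\, e^{-\kappa}\, c_{uv}^w \in \Z_{\ge 0}[e^{\alpha_1}-1,\ldots,e^{\alpha_n}-1].
\]
\end{thm}
\begin{proof}
By Lemma~\ref{lem:dual}, $c_{uv}^w = \chi(X, s_u(\nu_1)s_v(\nu_2)\xi^w(\nu))$. The center of $\mathbf G$ acts trivially on all three sheaves, so we may pass to the adjoint group. Then $c = e^{-\kappa}c_{uv}^w$ is a Laurent polynomial in the $e^{\alpha_i}$. Expand it as a power series in the $1-e^{\alpha_i}$, and let $c_J$ be the coefficient with exponent $J = (j_1,\ldots,j_n)$. We will show that $(-1)^{d+|J|}c_J \ge 0$.

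Let $P = \prod \mathbb P^{j_i}$. Let $H_i$ be the preimage of a hyperplane in the $i$th factor, which is empty if $j_i = 0$, and let $H = \sum H_i$. Take the $T$-torsor on $P$ under which $e^{\alpha_i}$ corresponds to $\cO(-H_i)$. Then $1-e^{\alpha_i}$ corresponds to $[\cO_{H_i}]$, and so
\[
c_J = \chi(P,\, c \cdot [\cO(-H)]).
\]
Write $\mathbf X$, $\mathbf Z_u$, and so on, for the associated bundles over $P$. Let $\Gamma$ be the connected algebraic group of sections of $\mathbf U^-$; it acts on $\mathbf X$. The line bundles attached to negative roots are globally generated, so the evaluation map $\Gamma \times P \to \mathbf U^-$ is smooth.

If $Z$ is a smooth $B$-variety mapping equivariantly to $X$, then $U^- \times Z \to X$ is smooth, because $\Lie U^- + \Lie B = \Lie\mathbf G$. Hence $\Gamma \times \mathbf Z \to \mathbf X$ is smooth. This applies to $Z_u$, to $Z_v$, and to all intersections of their boundary components. By generic smoothness, for general $\gamma_1,\gamma_2 \in \Gamma$, the projective scheme
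\[
Y = \gamma_1\mathbf Z_u \times_{\mathbf X} \gamma_2\mathbf Z_v \times_{\mathbf X} \mathbf Z^w
\]
is either empty or smooth of pure dimension $d+|J|$, and the preimages of the three boundaries and of $H$ together form a simple normal crossings divisor on it. This fiber product is Tor-independent, and translation by $\Gamma$ does not change Euler characteristics. So by Lemma~\ref{lem:bs}, $c_J = \chi(Y,\cO(M))$, where $M$ is the sum of the three rounded divisors and $\sum(\lceil\mu_i\rceil - 1)H_i$.

Before rounding, the three divisors add up to the class of the character $\sum\mu_i\alpha_i$, because $\nu_1+\nu_2-\nu = 0$. That class is $-\sum\mu_iH_i$. Therefore
\[
-M \equiv \Delta_u + \Delta_v + \Delta^w + \textstyle\sum(1+\mu_i-\lceil\mu_i\rceil)H_i,
\]
where $\Delta_u$, $\Delta_v$, and $\Delta^w$ are supported on the respective boundaries. The coefficients of $\Delta_u$ and $\Delta_v$ lie in $[0,1)$. The coefficient of every component of $\mathbf E^w$ and of $H$ lies in $(0,1]$.

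Adding a large multiple of $H$ to the divisor induced by $A^+$ on $Z^w$, we obtain an effective ample divisor on $\mathbf Z^w$ supported on $\mathbf E^w \cup H$. Let $A'$ be its pullback to $Y$. Away from the boundaries of $\mathbf Z_u$ and $\mathbf Z_v$, the map $Y \to \mathbf Z^w$ is an immersion, so $A'$ is nef and big on each component of $Y$. For small $\epsilon > 0$, we conclude that $-M$ is numerically the sum of $\epsilon A'$ and a simple normal crossings divisor with coefficients in $[0,1)$. By the Kawamata--Viehweg theorem and Serre duality, $\cO(M)$ has cohomology only in degree $d+|J|$. Thus $(-1)^{d+|J|}c_J \ge 0$.

We have shown that $(-1)^dc$ is a power series with nonnegative coefficients in the variables $x_i = e^{\alpha_i}-1$. Setting all $x_i$ equal to $x$ gives a rational function whose only possible finite pole is at $x = -1$. By Pringsheim's theorem, a series with nonnegative coefficients and finite radius of convergence is singular at a positive real point. So this function is a polynomial. No cancellation occurs in the specialization, and hence only finitely many $c_J$ are nonzero.
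\end{proof}

The theorem is about the bases obtained by rounding down. We make no positivity claim for the basis of Corollary~\ref{cor:middle}, which mixes the two roundings.

\section{An Example}
\label{sect:example}

Let $\mathbf G = SL_3$ and $\lambda = -2\rho^\vee$, and use the lower middle perversity throughout. Let $f_i: X \to \mathbf G/P_i \cong \mathbb P^2$ be the projection that contracts the curve $X_{s_i}$.

The Schubert variety for $w = s_1s_2$ is the blow-up of $\mathbb P^2$ at a point. The curve $\sigma = X_{s_1}$ is its exceptional curve, and $\phi = X_{s_2}$ is a fiber of its ruling. Chevalley's formula gives $D_w(\rho/2) = -\frac12\sigma - \phi$, so
\[
\cS_w(\rho/2) = \cO(-\sigma-\phi), \qquad \cS'_w(\rho/2) = \cO(-\sigma-2\phi).
\]
These two sheaves are exchanged by duality, up to a character and a shift, since the canonical class is $-2\sigma-3\phi$. By Corollary~\ref{cor:middle}, the second one is a shift of a simple staggered sheaf.

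On $X_w$, the map $f_2$ is the ruling. The sheaf $\cS'_w(\rho/2)$ has degree $-1$ on its fibers, so its direct image is zero. The map $f_1$ is the blow-down, and $\sigma+\phi$ is the pullback of a line, so
\[
Rf_{1*}\cS'_w(\rho/2) \cong \cO_{\mathbb P^2}(-2) \otimes Rf_{1*}\cO(\sigma) \cong \cO_{\mathbb P^2}(-2).
\]
By Theorem~\ref{thm:strict}, this is a shift of a simple staggered sheaf on $\mathbb P^2$. For comparison, the direct image of the constant $\ell$-adic sheaf along the ruling has summands in two perverse degrees, and its direct image along the blow-down has a summand supported at a point. Theorem~\ref{thm:strict} shows that neither phenomenon can occur for a strict morphism.

\end{document}
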